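\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathbb{C}}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\cml}{C_{L}^{\infty}(M)}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nuclearity and traces via finite matrices]
{Nuclearity, eigenvalues and traces on manifolds with boundary via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an operator on a compact manifold $M$ with boundary, a theorem of Delgado, Ruzhansky and Tokmagambetov deduces from a summability condition on its global symbol the $r$-nuclearity on $L^p(M)$, a formula for the trace, an estimate for the eigenvalues and the Grothendieck-Lidskii formula. We give a short self-contained proof of this theorem. The eigenvalue theorem of Johnson, K\"onig, Maurey and Retherford and Grothendieck's $\frac23$-theorem, which the original proof quotes, are both replaced by one inequality for finite matrices. No operator ideals, infinite determinants or earlier trace theorems are used. The eigenvalue estimate is obtained with the best constant $1$, and the Grothendieck-Lidskii formula in the range $\frac1r\geq 1+|\frac12-\frac1p|$.
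\end{abstract}

\maketitle

\section{Introduction}

If $A$ is an operator on a compact manifold $M$ with boundary, its global symbol records how $A$ acts on the eigenfunctions of a fixed boundary value problem. Building on \cite{rt}, Delgado, Ruzhansky and Tokmagambetov showed in \cite[Theorem 3.1]{drt} that a summability condition on this symbol controls the nuclearity, the trace and the eigenvalues of $A$ on $L^p(M)$. This is the main theorem of their paper, and the source of its further nuclearity criteria. Our aim is to prove all of it by elementary means.

To fix the terminology, let $0<r\leq1$. An operator $T$ between Banach spaces is \emph{$r$-nuclear} if
\begin{equation}\label{rep}
Tf=\sum_{n}\pair{f}{h_n}g_n,\qquad \sum_n\|g_n\|^r\|h_n\|^r<\infty,
\end{equation}
for some vectors $g_n$ and bounded functionals $h_n$. The first series converges absolutely in the operator norm, so $T$ is compact. We work with complex spaces $L^p(\mu)$, where $\mu$ is $\sigma$-finite and $1\leq p<\infty$, and we write $\frac1p+\frac1q=1$ and $\pair fh=\int fh\,d\mu$. For $T$ acting on $L^p(\mu)$ one sets
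\begin{equation}\label{trace}
\Tr(T):=\sum_n\pair{g_n}{h_n}.
\end{equation}
We denote by $\lambda_j(T)$ the non-zero eigenvalues of $T$, repeated according to algebraic multiplicity, arranged by non-increasing modulus, and followed by zeros if there are finitely many.

The proof in \cite{drt} takes only a few lines, because it quotes four results. Two of them are the description of nuclear operators by kernels \cite{del} and the approximation property of $L^p$. The difficulty lies in the other two. Johnson, K\"onig, Maurey and Retherford \cite{jkmr} proved, as part of their eigenvalue theory of absolutely summing operators, that the eigenvalues of an $r$-nuclear operator on $L^p(\mu)$ belong to $\ell^s$, where
\begin{equation}\label{exps}
\frac1s=\frac1r-\delta,\qquad \delta:=\Big|\frac12-\frac1p\Big|.
\end{equation}
Grothendieck \cite{gro} proved that $\Tr(T)=\sum_j\lambda_j(T)$ when $r\leq\frac23$. The usual proofs of this formula rely on the factorisation of the Fredholm determinant as an entire function, either directly or through Lidskii's theorem \cite{lid} in Hilbert space; see \cite{sim,rei23} for the determinant method. Reinov and Latif \cite{rl} extended the formula on $L^p$ to the case $s=1$. They write $T$ as a product of three absolutely summing operators, use the eigenvalue theorem for such products, and conclude by White's theorem on spectral traces \cite{whi}.

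We use none of these results. We truncate the series \eqref{rep} and bound the singular values of a weighted matrix of the pairings $\pair{g_j}{h_i}$ by one application of the three lines theorem (Lemma \ref{LEM:matrix}). This leads to a single estimate \eqref{key} for the eigenvalues of modulus at most $\eps$, uniform over all truncations. For $\eps=\infty$ it is the required eigenvalue inequality. For small $\eps$ it allows us to pass to the limit in the trace formula for matrices. Apart from the three lines theorem, we need only linear algebra, basic integration theory and the spectral projections of a compact operator.

The individual devices are classical. The weighted matrix and the splitting off of a diagonal factor go back to Grothendieck, who used the Hilbert-Schmidt bound for this matrix; see the account in \cite[Section 1 and Proposition 3.3]{rei22}. The analytic family in Lemma \ref{LEM:matrix} is Thorin's \cite{tho}. Complex interpolation was applied to summing operators by Kwapie\'n \cite{kwa}, and to eigenvalues of nuclear operators by Pisier \cite{pis} and by Defant and Michels \cite[Section 4]{dm}. The inequality \eqref{wh} is due to Weyl \cite{wey} and Horn \cite{hor}. Finite rank approximation is a familiar step in proofs of Lidskii's theorem \cite{gk}, and an elementary proof of that theorem was given by Leiterer and Pietsch \cite{lp}. The contribution of this note is the direct argument assembled from these devices. No priority is claimed for the auxiliary statements or for the value of the constant.

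Section \ref{SEC:prelim} contains the setting and some standard facts, with their proofs. The theorem is stated and proved in Section \ref{SEC:main}, and Section \ref{SEC:ex} gives two examples.

\section{Global symbols, traces and eigenvalues}\label{SEC:prelim}

\subsection{$L$-symbols}

We recall the part of the setting of \cite{drt} that is needed. Let $L$ be an operator in $L^2(M)$ whose domain incorporates the boundary conditions. Let $u_\xi$ and $v_\xi$, with $\xi$ in a countable set $\mI$, satisfy
\[
Lu_\xi=\lambda_\xi u_\xi,\qquad L^*v_\xi=\overline{\lambda_\xi}\,v_\xi,\qquad (u_\xi,v_\eta)_{L^2}=\delta_{\xi\eta}.
\]
The system $\{u_\xi\}$ is assumed to be a basis of $L^2(M)$, for a fixed enumeration of $\mI$. Thus $f=\sum_\xi\widehat f(\xi)u_\xi$ for $f\in L^2(M)$, where $\widehat f(\xi):=\int_Mf\,\overline{v_\xi}\,dx$. The space $\cml:=\bigcap_k\Dom(L^k)$ carries the topology of the seminorms $\|L^kf\|_{L^2}$, $k\geq0$.

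Let $A:\cml\to\cml$ be linear and continuous. Its $L$-symbol is defined in \cite{drt} by $\sigma_A(x,\xi)=\widehat{k_A(x)}(\xi)$, where the convolution kernel $k_A$ is determined by $Af(x)=\sum_\eta\widehat{k_A(x)}(\eta)\widehat f(\eta)u_\eta(x)$. For $f=u_\xi$ this definition reads
\begin{equation}\label{symbol}
Au_\xi=\sigma_A(\cdot,\xi)u_\xi,
\end{equation}
and \eqref{symbol} is all that we use about the symbol. It determines $A$, since
\begin{equation}\label{quant}
Af=\sum_{\xi\in\mI}\widehat f(\xi)\,\sigma_A(\cdot,\xi)u_\xi
\end{equation}
in $L^2(M)$ for $f\in\cml$. Indeed, $(L^kf,v_\xi)_{L^2}=\lambda_\xi^k\widehat f(\xi)$, so $L^k$ maps the partial sums of the expansion of $f$ to those of $L^kf$. Hence the expansion of $f$ converges in $\cml$, and $A$ may be applied term by term.

As in \cite{drt}, the operator $A$ on $L^{p}(M)$ means the operator given by the series \eqref{quant}, whose kernel is $\sum_\xi u_\xi(x)\sigma_A(x,\xi)\overline{v_\xi(y)}$.

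\subsection{The trace on Lebesgue spaces}

The usual argument with averaging operators shows that \eqref{trace} is a legitimate definition.

\begin{lem}\label{LEM:trace}
For an operator $T$ on $L^p(\mu)$, the sum \eqref{trace} does not depend on the representation \eqref{rep}.
\end{lem}

\begin{proof}
Subtracting two representations, we may assume that $T=0$ and $\sum_n\|g_n\|_p\|h_n\|_q<\infty$. For finitely many disjoint sets $B_k$ of finite positive measure, put $Ef=\sum_k\mu(B_k)^{-1}\pair{f}{1_{B_k}}1_{B_k}$. Then
\[
\sum_n\pair{Eg_n}{h_n}=\sum_k\mu(B_k)^{-1}\pair{T1_{B_k}}{1_{B_k}}=0.
\]
The operator $E$ is a contraction on $L^p(\mu)$ and fixes each $1_{B_k}$. Since simple functions are dense, there are such operators $E_m$ with $\|E_mg_n-g_n\|_p\leq\frac1m$ for $n\leq m$. Dominated convergence now gives $\sum_n\pair{g_n}{h_n}=0$.
\end{proof}

\subsection{Eigenvalues and singular values}

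We write $\alpha_1(X)\geq\alpha_2(X)\geq\cdots$ for the singular values of a matrix $X$. By the min-max principle they do not increase on passing to a submatrix. For $N\times N$ matrices $X,D$ and $k\leq N$ we have
\begin{equation}\label{wh}
\prod_{j\leq k}|\lambda_j(XD)|\leq\prod_{j\leq k}\alpha_j(X)\alpha_j(D).
\end{equation}
Indeed, a triangular form of $XD$ shows that $\prod_{j\leq k}\lambda_j(XD)$ is an eigenvalue of the exterior power $\Lambda^k(XD)=\Lambda^kX\,\Lambda^kD$. The singular value decomposition gives $\|\Lambda^kX\|=\prod_{j\leq k}\alpha_j(X)$, and likewise for $D$.

We also recall that two products $UV$ and $VU$ have the same non-zero eigenvalues with the same algebraic multiplicities. For $\lambda\neq0$, the map $V$ sends $\ker(UV-\lambda)^m$ injectively into $\ker(VU-\lambda)^m$, and $U$ does the reverse.

The last standard fact is the continuity of isolated eigenvalues, cf.\ \cite[Chapter IV, \S3]{kat}.

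\begin{lem}\label{LEM:cont}
Let $T_N,T$ be compact operators on a Banach space with $\|T_N-T\|\to0$. If $\eps>0$ is not the modulus of an eigenvalue of $T$, then for every continuous $\varphi:\ce\to\ce$,
\[
\lim_{N\to\infty}\sum_{|\lambda_j(T_N)|>\eps}\varphi(\lambda_j(T_N))=\sum_{|\lambda_j(T)|>\eps}\varphi(\lambda_j(T)).
\]
\end{lem}

\begin{proof}
Surround the finitely many eigenvalues of $T$ in $\{|z|>\eps\}$ by small open discs with disjoint closures contained in this set. Let $K$ be $\{|z|\geq\eps\}$ with the discs removed. The resolvent $(z-T)^{-1}$ is bounded on $K$. By the Neumann series, $(z-T_N)^{-1}$ exists on $K$ for large $N$ and converges to it uniformly. Hence the spectral projection $\frac1{2\pi i}\oint(z-T_N)^{-1}dz$ of each disc converges in norm to that of $T$. Projections at distance less than $1$ have equal rank. So for large $N$ each disc contains equally many eigenvalues of $T_N$ and of $T$, and $K$ contains none. The discs being arbitrarily small, the claim follows.
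\end{proof}

\section{Nuclearity and the Grothendieck-Lidskii formula}\label{SEC:main}

The following statement contains \cite[Theorem 3.1]{drt}, where \eqref{eig} appears with an unspecified constant $C_r$ and \eqref{gl} is asserted for $r\leq\frac23$. The case $s=1$ is \cite[Corollary 3.2]{drt}.

\begin{thm}\label{THM:main}
Let $0<r\leq1$, $1\leq p_1,p_2<\infty$ and $\frac1{p_1}+\frac1{q_1}=1$. Suppose that the $L$-symbol of a continuous linear operator $A:\cml\to\cml$ satisfies
\begin{equation}\label{hyp}
\sum_{\xi\in\mI}\|\sigma_A(\cdot,\xi)u_\xi\|_{L^{p_2}}^r\|v_\xi\|_{L^{q_1}}^r<\infty.
\end{equation}
Then $A:L^{p_1}(M)\to L^{p_2}(M)$ is $r$-nuclear. If $p_1=p_2=p$ and $s$ is given by \eqref{exps}, then
\begin{equation}\label{tr}
\Tr(A)=\sum_{\xi\in\mI}\int_Mu_\xi(x)\sigma_A(x,\xi)\overline{v_\xi(x)}\,dx
\end{equation}
and
\begin{equation}\label{eig}
\Big(\sum_{j}|\lambda_j(A)|^s\Big)^{\frac1s}\leq\Big(\sum_{\xi\in\mI}\|\sigma_A(\cdot,\xi)u_\xi\|_{L^p}^r\|v_\xi\|_{L^q}^r\Big)^{\frac1r}.
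\end{equation}
If in addition $s\leq1$, which is the case for every $p$ when $r\leq\frac23$, then
\begin{equation}\label{gl}
\Tr(A)=\sum_j\lambda_j(A),
\end{equation}
and this series converges absolutely.
\end{thm}

The proof rests on the following inequality.

\begin{lem}\label{LEM:matrix}
Let $g_1,\dots,g_N\in L^p(\mu)$ and $h_1,\dots,h_N\in L^q(\mu)$ be unit vectors, and let $c_j\geq0$ with $\sum_jc_j\leq1$. Then the matrix $X_{ij}=\sqrt{c_ic_j}\,\pair{g_j}{h_i}$ satisfies
\[
S:=\sum_k\alpha_k(X)^t\leq1,\qquad\text{where }\ t=\frac1{1-\delta}.
\]
\end{lem}

\begin{proof}
If $p=1$, then $t=2$ and $S=\sum_{i,j}|X_{ij}|^2\leq\sum_{i,j}c_ic_j\leq1$. Otherwise we may assume that $1<p\leq2$, since exchanging $(g,p)$ with $(h,q)$ transposes $X$ and preserves $\delta$. Then $\frac1p=\frac12+\delta$. We may also assume that $S>0$.

Put $w^{[z]}=w|w|^{z-1}$ for $w\in\ce\setminus\{0\}$, and $0^{[z]}=0$. For $z$ in the strip $\frac12\leq\re z\leq1$ define $\ce^N$-valued functions $G,H$ and a matrix $X(z)$ by
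\[
G_j=\sqrt{c_j}\,g_j^{[pz]},\qquad H_i=\sqrt{c_i}\,h_i^{[q(1-z)]},\qquad X_{ij}(z)=\int G_jH_i\,d\mu .
\]
With $a=\re z$, Young's inequality gives
\[
|G_jH_i|\leq\sqrt{c_ic_j}\,\big(a|g_j|^p+(1-a)|h_i|^q\big).
\]
Hence $X(z)$ is continuous on the strip and holomorphic inside it, and $|X_{ij}(z)|\leq\sqrt{c_ic_j}$. Moreover, $X(\frac1p)=X$.

Write $\alpha_k=\alpha_k(X)$, choose orthonormal bases $(e_k)$ and $(f_k)$ of $\ce^N$ with $Xe_k=\alpha_kf_k$, and consider the bounded function
\[
F(z)=\sum_{k:\,\alpha_k>0}\alpha_k^{t(z-\frac12)}\,(X(z)e_k,f_k).
\]
Since $t\delta+1=t$, we have $F(\frac1p)=S$. For $\re z=1$, the Cauchy-Schwarz inequality gives
\[
|F(z)|\leq S^{\frac12}\Big(\sum_k|X(z)e_k|^2\Big)^{\frac12}=S^{\frac12}\Big(\sum_{i,j}|X_{ij}(z)|^2\Big)^{\frac12}\leq S^{\frac12}.
\]
For $\re z=\frac12$ we have $|G|^2=\sum_jc_j|g_j|^p$ and $|H|^2=\sum_ic_i|h_i|^q$, and both functions have integral at most $1$. By Cauchy-Schwarz and Parseval's identity in $\ce^N$,
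\[
|F(z)|\leq\int\sum_k|(G,\overline{e_k})|\,|(H,f_k)|\,d\mu\leq\int|G|\,|H|\,d\mu\leq1.
\]
The three lines theorem bounds $|F(\frac12+\delta)|$ by $m_0^{1-2\delta}m_1^{2\delta}$, where $m_0$ and $m_1$ are bounds for $|F|$ on the left and right edges of the strip. Thus $S\leq S^\delta$, and so $S\leq1$.
\end{proof}

We now obtain the eigenvalue inequality and the trace formula together.

\begin{prop}\label{PROP:main}
Let $T$ be an operator on $L^p(\mu)$ of the form \eqref{rep}, and let $s$ be given by \eqref{exps}. Then
\[
\Big(\sum_j|\lambda_j(T)|^s\Big)^{\frac1s}\leq\Big(\sum_n\|g_n\|_p^r\|h_n\|_q^r\Big)^{\frac1r}.
\]
If $s\leq1$, then also $\sum_j\lambda_j(T)=\sum_n\pair{g_n}{h_n}$.
\end{prop}

\begin{proof}
We may suppose that some term of \eqref{rep} is non-zero. After multiplying $T$ by a constant, and normalising and reordering the terms, we can write
\[
T=\sum_{n=1}^\infty c_n^{1/r}\pair{\cdot}{h_n}g_n,\qquad\|g_n\|_p=\|h_n\|_q=1,
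\]
with $c_1\geq c_2\geq\dots\geq0$ and $\sum_nc_n=1$. Let $T_N$ be the $N$-th partial sum, so that $\|T_N-T\|\to0$.

\smallskip
\emph{Step 1: reduction to matrices.}
Put $d_n=c_n^{1/r-1}$, with $d_n=1$ if $r=1$. Let $X_N$ be the matrix of Lemma \ref{LEM:matrix} and $D_N=\operatorname{diag}(d_1,\dots,d_N)$. Define $V:L^p(\mu)\to\ce^N$ and $U:\ce^N\to L^p(\mu)$ by
\[
Vf=\big(\sqrt{c_i}\,\pair f{h_i}\big)_{i\leq N},\qquad Uy=\sum_{j\leq N}\sqrt{c_j}\,d_jy_jg_j.
\]
Then $UV=T_N$ and $VU=X_ND_N$. Hence $\lambda_j(T_N)=\lambda_j(X_ND_N)$, and taking the trace of this matrix we get
\begin{equation}\label{finite}
\sum_j\lambda_j(T_N)=\sum_{n\leq N}c_n^{1/r}\pair{g_n}{h_n}.
\end{equation}

\smallskip
\emph{Step 2: an estimate independent of $N$.}
Since $X_N$ is a submatrix of $X_{N+1}$, the numbers $\alpha_j(X_N)$ increase with $N$ to limits $\beta_j$, and $\sum_j\beta_j^t\leq1$ by Lemma \ref{LEM:matrix}. Put $b_j=\beta_jd_j$. As $\frac1s=\frac1t+(\frac1r-1)$, H\"older's inequality gives
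\[
\Big(\sum_jb_j^s\Big)^{\frac1s}\leq\Big(\sum_j\beta_j^t\Big)^{\frac1t}\Big(\sum_jc_j\Big)^{\frac1r-1}\leq1.
\]
By \eqref{wh} we have $\prod_{j\leq k}|\lambda_j(T_N)|\leq\prod_{j\leq k}b_j$ for $k\leq N$. Given $\tau>0$, let $k$ be the number of $j$ with $|\lambda_j(T_N)|>\tau$. Dividing by $\tau^k$ and taking logarithms, we obtain
\[
\sum_j\log^+\frac{|\lambda_j(T_N)|}\tau\leq\sum_j\log^+\frac{b_j}\tau=:\Phi(\tau),
\]
where $\log^+x=\log\max\{x,1\}$. For $0<\eps\leq\infty$ we integrate this inequality over $(0,\eps)$ against $s^2\tau^{s-1}d\tau$. Since $s^2\int_0^\eps\log^+(x/\tau)\,\tau^{s-1}d\tau=x^s$ for $0\leq x\leq\eps$, it follows that
\begin{equation}\label{key}
\sum_{|\lambda_j(T_N)|\leq\eps}|\lambda_j(T_N)|^s\leq s^2\int_0^\eps\Phi(\tau)\tau^{s-1}d\tau=:\omega(\eps).
\end{equation}
The function $\omega$ does not depend on $N$. It satisfies $\omega(\infty)=\sum_jb_j^s\leq1$, and therefore $\omega(\eps)\to0$ as $\eps\to0$.

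\smallskip
\emph{Step 3: passage to the limit.}
By \eqref{key} with $\eps=\infty$ we have $\sum_j|\lambda_j(T_N)|^s\leq1$. Now let $\eps\in(0,1)$ differ from all the numbers $|\lambda_j(T)|$. Lemma \ref{LEM:cont} with $\varphi(z)=|z|^s$ gives
\[
\sum_{|\lambda_j(T)|>\eps}|\lambda_j(T)|^s\leq1.
\]
If $s\leq1$, then $|z|\leq|z|^s$ for $|z|\leq\eps$. By \eqref{key}, the eigenvalues of modulus at most $\eps$ then contribute at most $\omega(\eps)$ in absolute value to \eqref{finite}. Lemma \ref{LEM:cont} with $\varphi(z)=z$ gives
\[
\Big|\sum_{n=1}^\infty c_n^{1/r}\pair{g_n}{h_n}-\sum_{|\lambda_j(T)|>\eps}\lambda_j(T)\Big|\leq\omega(\eps).
\]
Letting $\eps\to0$ in the last two inequalities proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Put $g_\xi=\sigma_A(\cdot,\xi)u_\xi$ and $h_\xi=\overline{v_\xi}$, omitting the indices with $g_\xi=0$. The series \eqref{quant} is $\sum_\xi\pair f{h_\xi}g_\xi$. By \eqref{hyp} it is a representation \eqref{rep} of an $r$-nuclear operator from $L^{p_1}(M)$ to $L^{p_2}(M)$. This operator agrees with the given one on $\cml\cap L^{p_1}(M)$, because the limits of a sequence in $L^2$ and in $L^{p_2}$ coincide almost everywhere.

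Let $p_1=p_2=p$. Then \eqref{tr} is the definition \eqref{trace}, justified by Lemma \ref{LEM:trace}, while \eqref{eig} and \eqref{gl} are given by Proposition \ref{PROP:main}. The convergence in \eqref{gl} is absolute since $\ell^s\subset\ell^1$ for $s\leq 1$. Finally, if $r\leq\frac23$, then $\frac1s\geq\frac32-\frac12=1$.
\end{proof}

\begin{rem}
For $1\leq p<\infty$, Proposition \ref{PROP:main} recovers the statements about $L^p(\mu)$ quoted in the introduction from \cite{jkmr}, \cite{gro} and \cite{rl}. Its case $p=2$, $r=1$ contains Lidskii's theorem. The proof of Theorem \ref{THM:main} also makes no use of the further standing assumptions of \cite{drt} on the normalisation of $u_\xi,v_\xi$, on their pointwise lower bounds, or on the growth of $\lambda_\xi$.
\end{rem}

\section{Applications and examples}\label{SEC:ex}

The two examples below are not needed for the proof. The first shows that the constant in \eqref{eig} is optimal, and the second explains the presence of an interpolation argument.

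\subsection{Twisted periodic conditions}

As in \cite[Section 4.1]{drt}, let $M=[0,1]^n$ and $\kappa_1,\dots,\kappa_n>0$. Let $L$ be the Laplacian with the conditions $f|_{x_j=1}=\kappa_jf|_{x_j=0}$ and $\partial_jf|_{x_j=1}=\kappa_j\partial_jf|_{x_j=0}$. With $\kappa^x=\prod_j\kappa_j^{x_j}$, the biorthogonal system is
\[
u_\xi(x)=\kappa^xe^{2\pi i\xi\cdot x},\qquad v_\xi(x)=\kappa^{-x}e^{2\pi i\xi\cdot x},\qquad\xi\in\Zn.
\]
Here the eigenvalue bound can be made independent of $\kappa$.

\begin{cor}
In this setting, let $A:\cml\to\cml$ be linear and continuous, with $\sum_\xi\|\sigma_A(\cdot,\xi)\|_{L^p}^r<\infty$. Then $A$ is $r$-nuclear on $L^p(M)$ and
\[
\Big(\sum_j|\lambda_j(A)|^s\Big)^{\frac1s}\leq\Big(\sum_{\xi\in\Zn}\|\sigma_A(\cdot,\xi)\|_{L^p}^r\Big)^{\frac1r}.
\]
If $s\leq1$, then $\sum_j\lambda_j(A)=\sum_\xi\int_M\sigma_A(x,\xi)\,dx$.
\end{cor}

\begin{proof}
The functions $\kappa^{\pm x}$ are bounded, so \eqref{hyp} holds and $A$ is similar to $\kappa^{-x}A\kappa^x$. The latter operator has the form \eqref{rep} with $g_\xi=\sigma_A(x,\xi)e^{2\pi i\xi\cdot x}$ and $h_\xi=e^{-2\pi i\xi\cdot x}$. We apply Proposition \ref{PROP:main} to it.
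\end{proof}

For $\kappa=(1,\dots,1)$ and $Af=\int_Mf\,dx$, both sides of \eqref{eig} equal $1$. Hence the constant $1$ cannot be lowered for any $p$ and $r$.

\subsection{Convolutions on the circle}

Let $2\leq p<\infty$ and let $g,h$ be trigonometric polynomials on $\mathbb R/\mathbb Z$. For large $m$ we have
\[
(g*h)(x-y)=\frac1m\sum_{l=1}^mg\Big(x-\frac lm\Big)h\Big(\frac lm-y\Big).
\]
Applied with $r=1$ to the operator with this kernel, Proposition \ref{PROP:main} gives
\[
\|\widehat g\,\widehat h\|_{\ell^s}\leq\|g\|_p\|h\|_q,\qquad\frac1s=\frac12+\frac1p.
\]
Take $\widehat g=\pm|\widehat h|^{p/2}$, with the signs chosen by Khintchine's inequality so that $\|g\|_p\leq B_p\|\widehat g\|_{\ell^2}$. We obtain $\|\widehat h\|_{\ell^p}\leq B_p\|h\|_q$, where $B_p$ depends only on $p$. Thus the eigenvalue estimate of Proposition \ref{PROP:main} contains the Hausdorff-Young inequality up to a constant. Its proof above uses the same complex analysis as the usual proof of that inequality, namely one application of the three lines theorem.

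\end{document}
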